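\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ef}{e^{-f\tau}}
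\newcommand{\fs}{\boldsymbol{f^s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lord}{lord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dv}{div}

\title{$V$-filtrations and multiplier ideals of pure subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira, and Witt constructed $V$-filtrations over direct summands of polynomial rings whose differential operators all extend to the polynomial ring. We show that the extension hypothesis is unnecessary: in characteristic zero, every finitely generated domain that is a pure subring of a regular ring has a $V$-filtration along every ideal. With the classical finite generation axiom, so do its localizations and local cohomology modules. We also answer their question of whether the $V$-filtration of a differentially extensible summand computes its multiplier ideals. The answer is no. For rings of invariants of $2$-principal representations we give a necessary and sufficient condition. For example, on the variety of $a\times b$ matrices of rank at most $r<\min\{a,b\}$, the two filtrations always agree if and only if $|a-b|\ge r-1$.
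\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal on a smooth variety determines three descending chains of ideals. One comes from the $V$-filtration of Kashiwara and Malgrange \cite{Kas,Mal}, one from the roots of relative Bernstein--Sato polynomials, and one consists of multiplier ideals. By work of Sabbah \cite{Sab}, Budur and Saito \cite{BS}, and Budur, Musta\c{t}\u{a}, and Saito \cite{BMS}, the three chains are the same.

For a singular ring $A$, the first two chains can be sought using Grothendieck's ring of differential operators $D_A$. \`Alvarez Montaner, Huneke, and N\'u\~nez-Betancourt \cite{AHN} proved that Bernstein--Sato polynomials exist when $A$ is a direct summand of a polynomial ring $R$. \`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira, and Witt \cite{AHJ} then constructed $V$-filtrations when the summand is \emph{differentially extensible}, meaning that every element of $D_A$ extends to $R$. Their filtration is the restriction of the one over $R$, and they deduce that
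\begin{equation}\label{eq:known}
V^{>\lambda}A=\cJ_R((IR)^\lambda)\cap A,
\end{equation}
where the $V$-filtration is taken along $I$ \cite[Corollary~4.12, Theorem~5.3]{AHJ}. Under further hypotheses on the reductions of $A\subseteq R$ modulo primes, they identify this ideal with the multiplier ideal $\cJ_A(I^\lambda)$ of de~Fernex and Hacon \cite{dFH}. They ask whether those hypotheses can be dropped \cite[Theorem~5.15, Question~5.18]{AHJ}. A different theory, which uses $D$-modules on a smooth ambient variety rather than modules over $D_A$, has been developed by Dirks \cite{Dir} and by Dirks and Perlman \cite{DP}.

In this paper we remove differential extensibility from the existence theorem, and we answer the question. We also allow $R$ to be any regular ring, and $A\subseteq R$ to be \emph{pure}, that is, to remain injective after tensoring with any $A$-module.

\begin{theoremx}[Corollary~\ref{cor:ring}]\label{thmA}
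Let $A$ be a domain, finitely generated over a field of characteristic zero, that is a pure subring of a regular ring. Then $A$ has a $V$-filtration, in the sense of \cite{AHJ}, along every nonzero ideal $I$. All relative Bernstein--Sato polynomials $b^A_{I,g}(s)$ exist and have rational roots, and
\[
V^{>\lambda}A=\{g\in A:\text{every root of }b^A_{I,g}(s)\text{ is less than }-\lambda\}.
\]
\end{theoremx}

This covers all direct summands of polynomial rings that are finitely generated, all quotients of smooth affine varieties by reductive groups, and all affine varieties with quotient singularities. In this generality the filtration is not the restriction of the one over $R$ (Example~\ref{ex:square}), so we construct it directly over $A$.

To state the result for modules we must distinguish two axioms. Classically, the steps of a $V$-filtration are required to be finitely generated over $V^0D$. In \cite{AHJ} they are required to be Noetherian, and we then call the $V$-filtration \emph{Noetherian}. The two requirements agree over smooth rings, but not over all rings (Example~\ref{ex:nonnoeth}).

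\begin{theoremx}[Proposition~\ref{prop:pure}, Theorem~\ref{thm:descent}]\label{thmB}
Let $R$ be a smooth algebra over a field of characteristic zero, and let $A$ be a finitely generated pure subalgebra. Let $M$ be a $D_A$-subquotient of one of the following:
\begin{enumerate}
\item a module obtained from $A$ by iterating principal localization and local cohomology, or
\item when $A$ is a direct summand of $R$, a differential direct summand of a regular holonomic $D_R$-module with quasi-unipotent monodromy.
\end{enumerate}
Then $M$ has a unique $V$-filtration along every ideal of $A$. It is Noetherian if $M$ is semisimple or if $D_A$ is left Noetherian.
\end{theoremx}

The ring $D_A$ is left Noetherian for differentially extensible summands (Remark~\ref{rem:ext}), so Theorem~\ref{thmB} contains the existence theorem of \cite{AHJ} over polynomial rings. Outside the two cases listed, we do not prove that the steps of the filtration are Noetherian. We prove that they are finitely generated, and that the quotient of any two steps is Noetherian.

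In Section~\ref{sec:mult} we turn to multiplier ideals. The answer to \cite[Question~5.18]{AHJ} is already negative for the homogeneous maximal ideal of the hypersurface of singular $3\times 3$ matrices (Example~\ref{ex:33}). We determine exactly when it is positive for a large class of rings of invariants.

Let $G\subseteq\GL_n(\CC)$ be a reductive group with identity component $G^0$ and left-invariant volume form $\mu$. The representation is \emph{$2$-principal} if, outside a subset of codimension two, orbits are closed and stabilizers are trivial. For a connected simple group, all but finitely many representations without trivial summands are $2$-principal modulo their kernels, and have differentially extensible rings of invariants \cite[Corollary~11.6]{Sch95}; see also \cite[\S1]{Sch14}. We call $y\in\CC^n$ \emph{logarithmic} if the form $\det(g)\mu$ has at most a simple pole along every prime divisor, on a smooth birational model of $G^0$, along which the orbit map $g\mapsto gy$ is regular.

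\begin{theoremx}[Theorem~\ref{thm:git}, Corollary~\ref{cor:torus}]\label{thmC}
Let $G\subseteq \GL_n(\CC)$ be reductive and $2$-principal, and set $R=\CC[x_1,\dots,x_n]$ and $A=R^G$. The following are equivalent:
\begin{enumerate}
\item $\cJ_A(I^\lambda)=\cJ_R((IR)^\lambda)\cap A$ for all nonzero ideals $I$ and all $\lambda\ge0$.
\item Every point of $\CC^n$ that is semistable for the character $\det$ is logarithmic.
\end{enumerate}
These conditions hold if $G^0$ is a torus. When $A$ is $\QQ$-Gorenstein, they hold only in that case.
\end{theoremx}

This settles the question for the determinantal rings that serve as main examples in \cite{AHJ}.

\begin{corollaryx}[Corollary~\ref{cor:det}]\label{corD}
Over $\CC$, the equality $V^{>\lambda}A=\cJ_A(I^\lambda)$ holds for all $I$ and $\lambda$
\begin{enumerate}
\item on $a\times b$ matrices of rank at most $r$, where $1\le r<\min\{a,b\}$, if and only if $|a-b|\ge r-1$;
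\item on symmetric $a\times a$ matrices of rank at most $r$, where $1\le r<a$, if and only if $r\le2$;
\item on skew-symmetric $a\times a$ matrices of rank at most $2r$, where $2\le 2r\le a-2$, in no case.
\end{enumerate}
\end{corollaryx}

For $r\ge2$, the natural embedding of a generic determinantal ring is not pure in any positive characteristic \cite{HJPS}. Hence the comparison theorem of \cite{AHJ} does not apply to it, even in the positive cases of (1). Our proof of Theorem~\ref{thmC} instead bounds a difference of log discrepancies by the dimension of a family of lattices, and controls that dimension by a degeneration in the affine Grassmannian.

\begin{setup}
Throughout, $\KK$ is a field of characteristic zero, $A$ and $R$ are finitely generated commutative $\KK$-algebras, and $D_A$ is the ring of $\KK$-linear differential operators on $A$. Modules are left modules. We write $f=f_1,\dots,f_\ell$ for a sequence in $A$, and $|c|$ for the sum of the entries of $c\in\ZZ^\ell$.
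\end{setup}

\section{Functional equations and differentially pure submodules}

\subsection{Differential operators and the graph embedding}

A $\KK$-linear map $\eta\colon E\to E'$ of $A$-modules is a \emph{differential operator} if, for some $n$, all its $n$-fold commutators with elements of $A$ vanish. We use two standard facts. First, $\eta$ extends uniquely to a differential operator $E_g\to E'_g$ for each $g\in A$. It therefore induces differential operators on \v{C}ech complexes and on local cohomology, compatibly with sums and compositions. Second, if $E=A$, then $\eta$ factors through a module of principal parts, so its image lies in a finitely generated submodule of $E'$.

Let $W=\KK\langle t_1,\dots,t_\ell,\partial_1,\dots,\partial_\ell\rangle$ be the Weyl algebra, and set
\[
\cD=\cD_A=D_{A[t]}=D_A\otimes_\KK W,\qquad \theta=\textstyle\sum_i\partial_it_i .
\]
Grade $\cD$ by $\deg D_A=0$, $\deg t_i=1$, and $\deg\partial_i=-1$, and let $V^k\cD=\bigoplus_{j\ge k}\cD_j$. For $P\in\cD_j$ we have $\theta P=P(\theta+j)$; in particular, $\theta$ is central in $\cD_0$. Reordering monomials shows that $\cD_k$ is finitely generated over $\cD_0$, that $V^k\cD$ is finitely generated over $V^0\cD$, and that $V^{k+1}\cD=\sum_it_iV^k\cD$ for $k\ge0$.

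It is convenient to describe the direct image under the graph embedding of $f$ by its Fourier transform. For an $A$-module $E$, let $W$ act on $E[[\tau_1,\dots,\tau_\ell]]$ by $\partial_i=\tau_i$ and $t_i=-\partial/\partial\tau_i$. Consider the $W$-submodule
\[
B_f(E)=E[\tau]\,\ef\subseteq E[[\tau]],\qquad f\tau=\textstyle\sum_if_i\tau_i.
\]
A differential operator $\eta\colon E\to E'$, applied coefficientwise, induces a $W$-linear map $B_f(E)\to B_f(E')$. Indeed, for $x\in E$ we have the finite sum
\begin{equation}\label{eq:taylor}
\eta(x\ef)=\sum_{a\in\NN^\ell}\eta^{(a)}(x)\frac{(-\tau)^a}{a!}\,\ef,
\end{equation}
where $\eta^{(a)}$ is obtained from $\eta$ by applying $[-,f_i]$ exactly $a_i$ times for each $i$. Thus $B_f$ is an exact faithful functor from $D_A$-modules to $\cD$-modules.

The module $B_f(M)$ is isomorphic to the module $H^\ell_{\langle t-f\rangle}(M[t])$ used in \cite{AHJ}. To obtain the isomorphism, expand a fraction in powers of the $t_i^{-1}$, discard the terms in which some $t_i$ has a nonnegative exponent, and replace $\prod_it_i^{-a_i-1}$ by $(-\tau)^a/a!$. We identify $M$ with $M\ef\subseteq B_f(M)$.

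\begin{lemma}\label{lem:simple}
If $M$ is a finitely generated \textup(respectively, simple\textup) $D_A$-module, then $B_f(M)$ is a finitely generated \textup(respectively, simple\textup) $\cD$-module.
\end{lemma}

\begin{proof}
Let $L\subseteq B_f(M)$ be a $\cD$-submodule. By \eqref{eq:taylor} and induction on the order of an operator, $L_0=\{x\in M:x\ef\in L\}$ is a $D_A$-submodule. If $L_0=M$, then $L=B_f(M)$. If $L\ne0$, then $L_0\neq0$, because $t_i-f_i$ acts on the polynomial factor of an element of $B_f(M)$ as $-\partial/\partial\tau_i$. Both claims follow.
\end{proof}

\subsection{The Bernstein--Sato functional equation}

Let $m$ be an element of a $\cD$-module. Its \emph{$b$-function} $b_m(s)$, if it exists, is the monic polynomial of least degree with $b_m(-\theta)m\in V^1\cD\, m$.

If $A$ is a domain, the $f_i$ are nonzero, and $g\in A$, then the \emph{relative Bernstein--Sato polynomial} $b^A_{f,g}(s)$, if it exists, is the monic polynomial $b$ of least degree with
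\begin{equation}\label{eq:bs}
b(s_1+\dots+s_\ell)\,g\fs\in\sum_{|c|=1}D_A[s_1,\dots,s_\ell]\prod_{c_i<0}\binom{s_i}{-c_i}f^cg\fs
\end{equation}
in $A_{f_1\cdots f_\ell}[s_1,\dots,s_\ell]\fs$. The following comparison is as in the smooth case \cite[\S2.10]{BMS}.

\begin{lemma}\label{lem:bs}
In this situation, a polynomial $b$ satisfies \eqref{eq:bs} if and only if $b(-\theta)g\ef\in V^1\cD\,g\ef$.
\end{lemma}

\begin{proof}
Choose a nonzero $h\in A$, divisible by every $f_i$, with $A_h$ smooth. Malgrange's isomorphism $B_f(A_h)\cong A_h[s]\fs$ sends $\ef$ to $\fs$. Under it, $-\partial_it_i$ acts as $s_i$, and $t_i$ acts as the shift $s_i\mapsto s_i+1$. Both conditions may be tested in this module.

Over $D_A[s]$, the module $V^1\cD$ is generated by the monomials $\prod_{c_i>0}t_i^{c_i}\prod_{c_i<0}\partial_i^{-c_i}$ with $|c|\ge1$. Up to a nonzero constant, such a monomial sends $g\fs$ to $\prod_{c_i<0}\binom{s_i}{-c_i}f^cg\fs$. If $|c|>1$, lowering positive entries of $c$ shows that this element is an $A$-multiple of one with $|c|=1$.
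\end{proof}

\subsection{Differentially pure submodules}

Suppose that $A\subseteq R$ has an $A$-linear retraction $\beta$. Recall from \cite{AHN} that a $D_A$-module $M$ is a \emph{differential direct summand} of a $D_R$-module $N\supseteq M$ if there is an $A$-linear retraction $\Theta\colon N\to M$ with $\Theta(\xi m)=(\beta\circ\xi|_A)m$ for all $\xi\in D_R$ and $m\in M$. We need only the following weaker property.

\begin{definition}
Let $A\subseteq R$, and let $M$ be a $D_A$-module that is an $A$-submodule of a $D_R$-module $N$. We call $M$ \emph{differentially pure} in $N$ if
\begin{equation}\label{eq:pure}
D_RU\cap B_f(M)\subseteq D_AU
\end{equation}
inside $B_f(N)$, for every sequence $f$ in $A$ and every $\KK$-subspace $U\subseteq B_f(M)$.
\end{definition}

This property passes to $D_A$-submodules of $M$.

\begin{proposition}\label{prop:pure}
\leavevmode
\begin{enumerate}
\item A differential direct summand is differentially pure.
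\item Let $A\subseteq R$ be pure, and let $F$ be a composition, possibly empty, of functors $(-)_g$ and $H^i_J(-)$ on $A$-modules. Then $F(A)$ is differentially pure in $F(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a relation $v=\sum_i\xi_iu_i$ with $\xi_i\in D_R$ and $v,u_i\in B_f(M)$. In case (1), applying $\Theta$ coefficientwise gives $v=\sum_i(\beta\circ\xi_i|_A)u_i$.

In case (2), write $R$ as the directed union of its finitely generated $A$-submodules $E\supseteq A$. Each inclusion $A\subseteq E$ is pure with finitely presented cokernel, and so splits. Since $F$ commutes with direct limits, $F(A)\to F(R)$ is injective.

Choose $E$ containing every $\xi_i(A)$, and let $\eta_i\colon A\to E$ be the restriction of $\xi_i$. By the uniqueness of extensions to localizations, $\xi_iu_i$ is the image of $\eta_iu_i\in B_f(F(E))$. After enlarging $E$, the relation $v=\sum_i\eta_iu_i$ holds in $B_f(F(E))$. Applying a retraction $\beta\colon E\to A$ gives $v=\sum_i(\beta\circ\eta_i)u_i$, and $\beta\circ\eta_i\in D_A$.
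\end{proof}

For direct summands of regular domains, the next lemma goes back to Smith \cite{Smi}.

\begin{lemma}\label{lem:Dsimple}
If a domain $A$ is a pure subring of a smooth algebra $R$, then $A$ is a simple $D_A$-module.
\end{lemma}

\begin{proof}
Let $0\ne a\in A$. The ring $R$ is a product of smooth domains, each a simple module over its differential operators. Hence there are an idempotent $e\in R$ and $\xi\in D_R$ with $(1-e)a=0$ and $\xi(a)=e$. Choose a finitely generated $A$-submodule $E\supseteq A+\xi(A)$ and a retraction $\beta\colon E\to A$. Then $a\beta(1-e)=0$, so $\beta(e)=1$. Thus $\beta\circ\xi|_A\in D_A$ sends $a$ to $1$.
\end{proof}

\section{$V$-filtrations}

\subsection{$V$-filtrations for arbitrary rings}

For a decreasing filtration indexed by $\QQ$ we write $V^{>\lambda}=\bigcup_{\alpha>\lambda}V^\alpha$ and $\gr^\alpha=V^\alpha/V^{>\alpha}$.

\begin{definition}\label{def:V}
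A \emph{$V$-filtration} on a $\cD$-module $M$ is an exhaustive decreasing filtration $\{V^\alpha M\}_{\alpha\in\QQ}$ with the following properties.
\begin{enumerate}
\item Each $V^\alpha M$ is a finitely generated $V^0\cD$-module.
\item For some integer $e\ge1$, the module $V^\alpha M$ depends only on $\lceil e\alpha\rceil$.
\item $V^k\cD\cdot V^\alpha M\subseteq V^{\alpha+k}M$ for all $k$ and $\alpha$.
\item $V^1\cD\cdot V^\alpha M=V^{\alpha+1}M$ for $\alpha\gg0$.
\item $\theta-\alpha$ is nilpotent on $\gr^\alpha M$ for all $\alpha$.
\end{enumerate}
It is \emph{Noetherian} if each $V^\alpha M$ is a Noetherian $V^0\cD$-module. A $D_A$-module $M$ has a (Noetherian) $V$-filtration \emph{along $f$} if $B_f(M)$ has one, and we then set $V^\alpha M=M\cap V^\alpha B_f(M)$.
\end{definition}

Noetherian $V$-filtrations are the $V$-filtrations of \cite[Definitions~4.3 and~4.11]{AHJ}. In the smooth case, the passage from $b$-functions to $V$-filtrations is due to Kashiwara and Malgrange, and part (2) below is due to Sabbah. We arrange the argument so that it requires no finiteness property of $D_A$.

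\begin{theorem}\label{thm:crit}
Let $M$ be a $\cD$-module generated by a finite-dimensional subspace $U$. Then $M$ has a $V$-filtration if and only if
\begin{equation}\label{eq:c}
c(\theta)U\subseteq V^1\cD\, U
\end{equation}
for some nonzero polynomial $c$ all of whose roots are rational. In this case the $V$-filtration is unique, and the following hold for $m\in M$.
\begin{enumerate}
\item If $b_m$ exists and its roots are rational and at most $-\alpha$, then $m\in V^\alpha M$.
\item The converse of \textup{(1)} holds if $m$ generates $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $U^k=V^k\cD\,U$. Assume \eqref{eq:c}, and let the roots of $c$ lie in $[-C,C]$, with $C\in\NN$. Since $c(\theta-k)P=Pc(\theta)$ for $P\in\cD_k$, the operator $c(\theta-k)$ kills $U^k/U^{k+1}$. Hence the eigenvalues of $\theta$ on $U^k/U^{k+1}$ lie in $[k-C,k+C]$, and $M/U^k$ is the direct sum of its generalized eigenspaces $(M/U^k)_\gamma$. For $k\ge\alpha+C$, define $V^\alpha M\supseteq U^k$ by
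\begin{equation}\label{eq:defV}
V^\alpha M/U^k=\bigoplus_{\gamma\ge\alpha}(M/U^k)_\gamma .
\end{equation}
The bounds on eigenvalues show that this does not depend on $k$, and that $V^\alpha M\subseteq U^j$ whenever $j\le\alpha-C$. The filtration is exhaustive and satisfies axioms (2) and (5). An element of $\cD_i$ maps $(M/U^k)_\gamma$ to $(M/U^{k+i})_{\gamma+i}$, which gives axiom (3).

For axiom (1), note that each $U^i/U^{i+1}$ is a quotient of $\cD_i\otimes U$. Thus $U^j/U^k$ is finitely generated over $\cD_0$. Since $\theta$ is central in $\cD_0$, the module $V^\alpha M/U^k$ is a direct summand of $U^j/U^k$ over $\cD_0$, and so is also finitely generated. As $U^k$ is finitely generated over $V^0\cD$, so is $V^\alpha M$.

For axiom (4), let $\alpha\ge C$, so that $V^{\alpha+1}M\subseteq U^1$. The map
\[
(t_1,\dots,t_\ell)\colon (U^0/U^k)^{\oplus\ell}\longrightarrow U^1/U^{k+1}
\]
is surjective and raises eigenvalues by one. Hence $V^{\alpha+1}M=\sum_it_iV^\alpha M+U^{k+1}$. The last term equals $\sum_it_iU^k$, so it may be omitted.

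Conversely, let $V$ be any $V$-filtration on $M$. We have $U\subseteq V^\beta M$ for some $\beta$, and so $U^k\subseteq V^{\beta+k}M$. Fix $\alpha_0$ beyond which axiom (4) holds. By axiom (1), $V^{\alpha_0}M\subseteq U^j$ for some $j$, and so $V^{\alpha_0+k}M\subseteq U^{j+k}$ for $k\ge0$. Thus
\begin{equation}\label{eq:cofinal}
\text{each $U^k$ contains some $V^\gamma M$, and each $V^\gamma M$ contains some $U^k$.}
\end{equation}
Choose $\gamma>\beta$ with $V^\gamma M\subseteq U^1$. The quotient $V^\beta M/V^\gamma M$ is killed by a polynomial in $\theta$ whose roots are rational and at least $\beta$. This proves \eqref{eq:c}, and with $U=\KK m$ it proves statement (2). By \eqref{eq:cofinal}, for $k\gg0$ the eigenvalues on $V^\alpha M/U^k$ are at least $\alpha$, while those on $M/V^\alpha M$ are less than $\alpha$. Hence $V$ is given by \eqref{eq:defV}, which proves uniqueness.

Finally, suppose that statement (1) fails. Then $m\in V^\beta M$ has nonzero image in $\gr^\beta M$ for some $\beta<\alpha$. This image is killed by $b_m(-\theta)$, which is invertible on $\gr^\beta M$, a contradiction.
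\end{proof}

\begin{proposition}\label{prop:gens}
For a finitely generated $D_A$-module $M$, the existence of a $V$-filtration along $f$, and the resulting filtration of $M$, depend only on the ideal generated by $f$.
\end{proposition}

\begin{proof}
It suffices to compare $f$ with a sequence $(f,f')$, where $f'=\sum_ia_if_i$. Denote the additional variables by $t',\partial',\tau'$, and the enlarged ring by $\cD'$. Set $\theta'=\theta+\partial't'$.

Let $\xi=-\partial'\sum_ia_it_i\in\cD'_0$. On $M[[\tau,\tau']]$, the operator $\exp(\xi)$ is the substitution $\tau_i\mapsto\tau_i+a_i\tau'$. It maps $B_{(f,0)}(M)$ bijectively onto $B_{(f,f')}(M)$ and is the identity on the copies of $M$. The derivation $[\xi,-]$ of $\cD'$ is locally nilpotent: it lowers the order of elements of $D_A$, kills $\partial'$ and the $t_i$, and its square kills $t'$ and the $\partial_i$. Hence conjugation by $\exp(\xi)$ is a graded automorphism of $\cD'$ fixing $\theta'$, and $\exp(\xi)$ transports $V$-filtrations. We may therefore assume that $f'=0$.

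Now $B_{(f,0)}(M)=\bigoplus_{j\ge0}B_f(M)\tau'^j$, and $\theta'$ acts on the $j$-th summand as $\theta-j$. A finite-dimensional generating subspace $U$ of $B_f(M)$ is killed by $t'$, so
\[
V^k\cD'\,U=\bigoplus_{j\ge0}(V^{k+j}\cD\,U)\tau'^j .
\]
The claim follows by reading \eqref{eq:c} and \eqref{eq:defV} in the summand $j=0$.
\end{proof}

We may thus speak of the $V$-filtration along an ideal. Since $\ef$ generates $B_f(A)$, Theorem~\ref{thm:crit} and Lemma~\ref{lem:bs} give the following.

\begin{corollary}
A domain $A$ has a $V$-filtration along the ideal generated by nonzero elements $f_1,\dots,f_\ell$ if and only if $b^A_{f,1}(s)$ exists and has only rational roots. \qed
\end{corollary}

The next statement is the classical Artin--Rees argument. It applies in particular to smooth algebras.

\begin{lemma}\label{lem:AR}
Suppose that $D_A$ is left Noetherian. Then a $V$-filtration on a $\cD$-module $M$ is Noetherian, and it restricts to a $V$-filtration on every submodule $L\subseteq M$.
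\end{lemma}

\begin{proof}
Filter the Rees ring $\bigoplus_{k\ge0}V^k\cD$ by the order in the $\partial_i$. The associated graded ring is the tensor product of $D_A$ with a finitely generated commutative monoid algebra, so the Rees ring is left Noetherian. By axioms (1) and (4), $\bigoplus_{k\ge0}V^{\alpha+k}M$ is finitely generated over it, and hence Noetherian. Therefore its degree zero part is Noetherian over $V^0\cD$, and its submodule $\bigoplus_{k\ge0}(L\cap V^{\alpha+k}M)$ is finitely generated. Applying this for $\alpha$ in a finite set of representatives of $\frac1e\ZZ/\ZZ$ gives axiom (4) for $L$. The other axioms are now immediate.
\end{proof}

\subsection{$V$-filtrations for pure subrings}

Let $R$ be smooth. By the theorem of Kashiwara and Malgrange, a regular holonomic $D_R$-module with quasi-unipotent monodromy has a $V$-filtration along every sequence; see \cite[\S1]{BMS}. This class of modules contains $R$ and its iterated localizations and local cohomology modules. Theorem~\ref{thmB} therefore follows from Proposition~\ref{prop:pure}, Lemma~\ref{lem:AR}, and the next result.

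\begin{theorem}\label{thm:descent}
Let $A\subseteq R$ with $R$ smooth, and let $f$ be a sequence in $A$. Let $N$ be a finitely generated $D_R$-module with a $V$-filtration along $f$. Let $M$ be differentially pure in $N$, and let $Q$ be a $D_A$-subquotient of $M$.
\begin{enumerate}
\item The module $Q$ is finitely generated and has a $V$-filtration along $f$. Moreover, $V^\alpha N\cap M\subseteq V^\alpha M$.
\item For $\alpha<\beta$, the $V^0\cD_A$-module $V^\alpha B_f(Q)/V^\beta B_f(Q)$ is Noetherian.
\item If $Q$ is semisimple, then its $V$-filtration is Noetherian, and $m\in V^\alpha B_f(Q)$ if and only if the roots of $b_m$ are at most $-\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Differential purity passes to submodules, and the image of a $V$-filtration in a quotient is a $V$-filtration. So in (1) and (2) we may assume that $Q=M$. Set $M'=B_f(M)$ and $N'=D_RM'\subseteq B_f(N)$. Then $N'$ is a Noetherian $\cD_R$-module, and it has a $V$-filtration by Lemma~\ref{lem:AR}. By \eqref{eq:pure},
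\begin{equation}\label{eq:contract}
D_RL\cap M'=L\quad\text{for every $D_A$-submodule }L\subseteq M'.
\end{equation}

(1) By \eqref{eq:contract}, $M'$ is Noetherian over $\cD_A$, and so $M$ is Noetherian over $D_A$. Choose a finite-dimensional $U\subseteq M'$ that generates both $M'$ over $\cD_A$ and $N'$ over $\cD_R$. Theorem~\ref{thm:crit}, applied to $N'$, gives a polynomial $c$ with rational roots such that
\[
c(\theta)U\subseteq V^1\cD_R\,U\cap M'=D_R(V^1W\cdot U)\cap M'\subseteq V^1\cD_A\,U.
\]
Hence $M'$ has a $V$-filtration. Let $m\in V^\alpha N'\cap M'$. By Lemma~\ref{lem:AR} and Theorem~\ref{thm:crit}(2), applied to $\cD_Rm$, the $b$-function of $m$ over $R$ has rational roots at most $-\alpha$. By \eqref{eq:pure}, the $b$-function of $m$ over $A$ divides it. Thus $m\in V^\alpha M'$ by Theorem~\ref{thm:crit}(1).

(2) It suffices to show that $\gr^\alpha M'$ is Noetherian. By \eqref{eq:cofinal} for $M'$ and for $N'$, there are $k$ and $\gamma>\alpha$ with
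\[
D_R\,V^{>\alpha}M'\supseteq V^k\cD_R\,U\supseteq V^\gamma N'.
\]
Given a $V^0\cD_A$-module $L$ with $V^{>\alpha}M'\subseteq L\subseteq V^\alpha M'$, consider the generalized eigenspace
\[
\Phi(L)=(D_RL/V^\gamma N')_\alpha\subseteq(N'/V^\gamma N')_\alpha\cong\gr^\alpha N'.
\]
It is a submodule of the Noetherian $(\cD_R)_0$-module $\gr^\alpha N'$. So it is enough to prove that $L\subseteq L'$ and $\Phi(L)=\Phi(L')$ imply $L=L'$.

Let $m\in L'$. There is a polynomial $q$ with $q(\alpha)\ne0$ such that the class of $q(\theta)m$ in $N'/V^\gamma N'$ lies in the generalized $\alpha$-eigenspace. This class belongs to $\Phi(L')=\Phi(L)$, so $q(\theta)m\in D_RL\cap M'=L$. Since $\theta-\alpha$ is nilpotent on $L'/L$, we get $m\in L$.

(3) First let $Q$ be simple, and let $L\subseteq V^\alpha B_f(Q)$ be a nonzero $V^0\cD_A$-submodule. Any nonzero $m\in L$ generates $B_f(Q)$ by Lemma~\ref{lem:simple}. By \eqref{eq:cofinal} with $U=\KK m$, we have $V^\beta B_f(Q)\subseteq L$ for some $\beta$. This submodule is finitely generated, and so is the quotient of $L$ by it, by (2). Hence $L$ is finitely generated.

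A semisimple $Q$ is a finite direct sum of simple modules, and $V$-filtrations are compatible with direct sums by uniqueness. This proves the first claim. For the second, $\cD_Am$ is a direct summand of $B_f(Q)$, and we apply Theorem~\ref{thm:crit} to it.
\end{proof}

\begin{remark}\label{rem:ext}
Let $\iota\colon A\to R$ be a differentially extensible inclusion with retraction $\beta$, where $R$ is smooth. For a left ideal $\mathfrak a\subseteq D_A$, the maps $\xi\circ\iota\circ\delta$ with $\xi\in D_R$ and $\delta\in\mathfrak a$ span a submodule of the Noetherian $D_R$-module $D_R\circ\iota$. Composing this submodule with $\beta$ recovers $\mathfrak a$. Hence $D_A$ is left Noetherian.
\end{remark}

\begin{corollary}\label{cor:ring}
Let the domain $A$ be a pure subring of a regular ring, not necessarily finitely generated. Then $A$ has a Noetherian $V$-filtration along every nonzero ideal $I$. For any nonzero generators $f$ of $I$, the polynomials $b^A_{I,g}:=b^A_{f,g}$ exist and have rational roots, and
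\[
V^{>\lambda}A=\{g\in A:\text{every root of }b^A_{I,g}(s)\text{ is less than }-\lambda\}.
\]
If $A$ is pure in a smooth domain $R$, then this ideal contains $\cJ_R((IR)^\lambda)\cap A$.
\end{corollary}

\begin{proof}
By Popescu's theorem \cite{Pop}, a regular $\KK$-algebra is a filtered colimit of smooth $\KK$-algebras. The inclusion of $A$ therefore factors through a smooth algebra, and $A$ is pure in that algebra. Now apply Proposition~\ref{prop:pure}, Lemma~\ref{lem:Dsimple}, Theorem~\ref{thm:descent}, and Lemma~\ref{lem:bs}. The last claim follows from Theorem~\ref{thm:descent}(1) and the equality $V^{>\lambda}R=\cJ_R((IR)^\lambda)$ \cite[Theorem~1]{BMS}.
\end{proof}

In particular, the Hodge ideals of \cite[Definition~4.14]{AHJ} are defined over all these rings.

\begin{example}\label{ex:square}
Let $A=\KK[x^2]\subseteq R=\KK[x]$ and $f=x^2$. The Bernstein--Sato polynomial of $f$ is $s+1$ over $A$, and $(s+1)(s+\frac12)$ over $R$. Thus $1\in V^1A$, but $1\notin V^1R$.
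\end{example}

\begin{example}\label{ex:nonnoeth}
Let $A=\KK[x,\varepsilon]/\langle x\varepsilon,\varepsilon^2\rangle=\KK[x]\oplus\KK\varepsilon$ and $f=x$. The map $\delta\colon q+c\varepsilon\mapsto dq/dx$ lies in $D_A$, and $(\theta-1)e^{-x\tau}=-t\delta e^{-x\tau}$. So $B_f(A)$ has a $V$-filtration, with $e^{-x\tau}\in V^1B_f(A)$. The differential operator $q+c\varepsilon\mapsto q^{(k)}(0)\varepsilon$ sends $e^{-x\tau}$ to $\varepsilon(-\tau)^k$, so $\varepsilon\KK[\tau]\subseteq V^1B_f(A)$. The $x$-power torsion submodule $\KK\varepsilon$ is stable under $D_A$. Hence the spaces $\varepsilon\KK[\tau]_{\le k}$ form a strictly ascending chain of $V^0\cD$-submodules, and the $V$-filtration is not Noetherian.
\end{example}

\section{Multiplier ideals}\label{sec:mult}

In this section $\KK=\CC$ and ideals are nonzero. We fix a pure subring $A$ of a smooth domain $R$, and write $\pi\colon Y=\Spec R\to X=\Spec A$. The variety $X$ is normal.

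\subsection{A valuative criterion}

A \emph{divisorial valuation} of a function field is one of the form $v=c\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a smooth model. Its restriction to a subfield is trivial or divisorial. The \emph{log order} of a nonzero rational $m$-canonical form $\sigma$ is
\[
\lord_v(\sigma)=c\left(\tfrac1m\ord_E\sigma+1\right).
\]
By the Hurwitz formula, it does not change when we pull $\sigma$ back to a finite extension and extend $v$.

A \emph{boundary} on $X$ is an effective $\QQ$-divisor $\Delta$ such that $K_X+\Delta$ is $\QQ$-Cartier. If $v$ is centered on $X$ and $\dv\sigma=-m\Delta$ near its center, then the log discrepancy of $v$ is $a_\Delta(v)=\lord_v(\sigma)$. We write $a_Y$ for log discrepancies on $Y$ with zero boundary. The ideal $\cJ(X,\Delta,I^\lambda)$ consists of the $g\in A$ with
\[
v(g)+a_\Delta(v)>\lambda v(I)
\]
for all divisorial $v$ centered on $X$. The multiplier ideal $\cJ_A(I^\lambda)$ is the sum of these ideals over all boundaries \cite{dFH}.

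One containment is known:
\begin{equation}\label{eq:TY}
\cJ_R((IR)^\lambda)\cap A\subseteq\cJ_A(I^\lambda).
\end{equation}
Indeed, Takagi and Yamaguchi \cite[Theorem~1.2]{TY} prove $\cJ(Y,\pi^*\Gamma)\cap A\subseteq\cJ(X,\Gamma)$ for an effective $\QQ$-divisor $\Gamma$, provided that $\bigoplus_{i\ge0}\cO_X(\lfloor-i(K_X+\Gamma)\rfloor)$ is finitely generated. This proviso holds because $X$ is of klt type \cite{Zhuang,BCHM}. To obtain \eqref{eq:TY}, take $\Gamma=(\lambda'/k)\sum_{j=1}^k\dv(g_j)$, where $\lambda'$ is rational and slightly larger than $\lambda$, $k>\lambda'$, and the $g_j$ are general linear combinations of generators of $I$ \cite[Proposition~9.2.26]{Laz}.

\begin{proposition}\label{prop:val}
Equality holds in \eqref{eq:TY} for all $I$ and $\lambda$ if and only if $a_Y(w)\ge a_\Delta(v)$ for every boundary $\Delta$ and every divisorial valuation $w$ centered on $Y$ whose restriction $v$ to $\CC(X)$ is nontrivial.
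\end{proposition}

\begin{proof}
Assume the inequalities, and let $g\in\cJ(X,\Delta,I^\lambda)$. Then $w(g)+a_Y(w)>\lambda w(I)$ whenever $v$ is nontrivial. The same holds when $v$ is trivial, since then $w(I)=0<a_Y(w)$. So $g\in\cJ_R((IR)^\lambda)$.

Conversely, suppose that one inequality fails. After rescaling $w$, we have $v=\ord_E$ and $a_Y(w)<c<a_\Delta(v)$ for some rational $c>0$. Choose a projective resolution $\widetilde X\to X$ on which $E$ is a divisor. Write $K_{\widetilde X}+\widetilde\Delta$ for the pullback of $K_X+\Delta$, and arrange that $E\cup\operatorname{Supp}\widetilde\Delta$ has simple normal crossings. The coefficient of $E$ in $\widetilde\Delta+cE$ is less than one. Choose an effective integral divisor $B$, supported on the components of $\widetilde\Delta$ other than $E$, such that all coefficients of $\widetilde\Delta+cE-B$ are less than one.

Since $X$ is affine, there is an effective divisor $F$ on $\widetilde X$ with $-F$ ample. Replacing $F$ by a multiple, we may assume that $\cO(-F-B)$ is globally generated, and that $k(F+cE)$ is integral with $\cO(-k(F+cE))$ globally generated for some $k\ge1$. Let $I\subseteq A$ be the ideal of sections of the latter sheaf. Let $g\in A$ be a section of the former with $\ord_Eg=\ord_EF$. For every divisorial $v'$ centered on $X$,
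\[
v'(g)+a_\Delta(v')-\tfrac1kv'(I)\ge a_\Delta(v')+v'(B)-c\,v'(E)>0,
\]
because the middle term is a log discrepancy of $(\widetilde X,\widetilde\Delta+cE-B)$. So $g\in\cJ_A(I^{1/k})$. However, $w(g)+a_Y(w)<\ord_EF+c=\frac1kw(I)$, so $g\notin\cJ_R((IR)^{1/k})$.
\end{proof}

\subsection{Rings of invariants}

\begin{setup}\label{setup:G}
Let $Y=\CC^n$ with $n\ge1$, and let $G\subseteq\GL(Y)$ be a reductive group of dimension $p$, with Lie algebra $\fg$. Set $A=R^G$ and $\chi=\det|_G$. Let $Y^\circ$ be the set of points with closed orbit and trivial stabilizer. We assume that $Y\smallsetminus Y^\circ$ has codimension at least two.
\end{setup}

By Luna's slice theorem, $Y^\circ$ is the preimage of a smooth open set $X^\circ\subseteq X$, and $Y^\circ\to X^\circ$ is a principal $G$-bundle. Thus $d=\dim X=n-p\ge1$. Since $\pi$ is surjective, the preimage of a divisor contains a divisor, so $X\smallsetminus X^\circ$ has codimension at least two.

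A \emph{semi-invariant of weight $m$} is a function $h$ with $h(gy)=\chi(g)^mh(y)$. A point is \emph{semistable} if some semi-invariant $h\in R$ of positive weight does not vanish there. Every $y\in Y^\circ$ is semistable: by reductivity, the function $gy\mapsto\chi(g)$ on its closed orbit extends to a semi-invariant.

Let $\mu$ be a left-invariant volume form on $G$. The determinant of the adjoint representation is trivial on $G^0$, so right translations multiply $\mu$ by roots of unity.

\begin{definition}
A point $y\in Y$ is \emph{logarithmic} if $\lord_u(\chi\mu)\ge0$ for every divisorial valuation $u$ of $\CC(G^0)$ that is nonnegative on the coordinates of the map $g\mapsto gy$.
\end{definition}

\begin{theorem}\label{thm:git}
Under Setup~\ref{setup:G}, we have $\cJ_A(I^\lambda)=\cJ_R((IR)^\lambda)\cap A$ for all $I$ and $\lambda$ if and only if every semistable point is logarithmic.
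\end{theorem}

We begin by comparing volume forms, in the manner of Knop's computation of the canonical module of $A$ \cite{Knop}. Let $\Omega=dx_1\wedge\dots\wedge dx_n$, and let $\xi_1,\dots,\xi_p$ be a basis of $\fg$ of volume one. Let $\vartheta$ be the $d$-form on $Y$ obtained by contracting $\Omega$ with the vector fields $y\mapsto\xi_iy$. Suppose that $g$ is a map to $G$, and that $y$ is a map to $Y$ depending on only $d$ variables. From $d(gy)=g(g^{-1}dg\cdot y+dy)$ we get
\begin{equation}\label{eq:forms}
(gy)^*\Omega=g^*(\chi\mu)\wedge y^*\vartheta .
\end{equation}

\begin{lemma}\label{lem:h}
Let $m>0$ be divisible by $|G/G^0|$.
\begin{enumerate}
\item If $\Delta$ is a boundary and $\sigma$ is an $m$-canonical form with $\dv\sigma=-m\Delta$ on an open set $X_1\subseteq X$, then $\vartheta^{\otimes m}=h\,\pi^*\sigma$, where $h$ is a semi-invariant of weight $m$ that is regular on $\pi^{-1}(X_1)$.
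\item Every nonzero semi-invariant $h\in R$ of weight $m$ arises in this way, with $X_1=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Y^\circ$, the form $\vartheta$ vanishes nowhere and kills vectors tangent to orbits, so it trivializes $\pi^*\omega_{X^\circ}$. Also $g^*\vartheta=\chi(g)\det(\operatorname{Ad}g)^{-1}\vartheta$. Hence the equation $\vartheta^{\otimes m}=h\pi^*\sigma$ is a bijection between rational $m$-canonical forms $\sigma\neq0$ on $X$ and rational semi-invariants $h\ne0$ of weight $m$. On $Y^\circ$ we have $\dv h=-\pi^*\dv\sigma$. Both claims follow, since the complements of $Y^\circ$ and $X^\circ$ contain no divisors.
\end{proof}

The next lemma is the main step. The varieties $S(y)$ in its proof are pieces of the generalized affine Springer fibers of \cite{GKM}.

\begin{lemma}\label{lem:key}
Let $y\in Y[[t]]$ be an arc such that $y(0)$ is logarithmic. Let $g\in G(\CC[[z_1,\dots,z_p,t]][1/t])$ satisfy $gy\in Y[[z,t]]$. Then the coefficient of $dz_1\wedge\dots\wedge dz_p$ in $g^*(\chi\mu)$, evaluated at $z=0$, lies in $\CC[[t]]$.
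\end{lemma}

\begin{proof}
The element $\det g$ is a unit of $\CC[[z,t]][1/t]$, so it is $t^\nu$ times a unit of $\CC[[z,t]]$. Let $\zeta_i=(\partial g/\partial z_i)g^{-1}|_{z=0}\in\fg((t))$. Let $\delta$ be the dimension over $\CC$ of the image of $\sum_i\CC[[t]]\zeta_i$ in $\fg((t))/\fg[[t]]$. The coefficient in question has order $\nu+\ord_t\det(\zeta_1,\dots,\zeta_p)$. By the theory of elementary divisors, this is at least $\nu-\delta$. We must show that $\delta\le\nu$.

Choose $N$ such that $t^Ng$ and $t^Ng^{-1}$ have no pole. Let $\mathbb G$ be the Grassmannian of subspaces of dimension $nN+\nu$ in $t^{-N}Y[[t]]/t^NY[[t]]$. Since $\GL(Y)/G$ is affine, the affine Grassmannian of $G$ is closed in that of $\GL(Y)$ \cite[Proposition~1.2.6]{Zhu}. So there is a closed subset $\Gr\subseteq\mathbb G$ whose points over any algebraically closed field $k\supseteq\CC$ are the points of $\mathbb G$ given by lattices $\gamma^{-1}Y_k[[t]]$ with $\gamma\in G(k((t)))$. For such a point, $\ord_t\det\gamma=\nu$. A first-order deformation $\gamma+\epsilon\gamma'$ in $G$ leaves the lattice unchanged if and only if $\gamma'\gamma^{-1}\in\fg_k[[t]]$. For an arc $y'\in Y[[t]]$, consider the closed set
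\[
S(y')=\{L\in\Gr: y'\in L\}.
\]

\emph{Step 1: $S(y)$ is nonempty of dimension at least $\delta$.}
Choose $c_{ij}\in\CC[[t]]$ such that the elements $\sum_ic_{ij}\zeta_i$, for $1\le j\le\delta$, are linearly independent modulo $\fg[[t]]$. Substitute $z_i=\sum_jc_{ij}u_j$ in $g$. The family of lattices $g^{-1}Y[[u,t]]$ defines a morphism $\Spec\CC[[u_1,\dots,u_\delta]]\to\mathbb G$. It factors through $S(y)$, since its generic point does. By the choice of the $c_{ij}$, it is injective on tangent spaces. Hence a completed local ring of $S(y)$ surjects onto $\CC[[u]]$.

\emph{Step 2: the same holds for $S(y(0))$.}
For $c\ne0$, the substitution $t\mapsto ct$ is an automorphism of $\Gr$ taking $S(y(t))$ to $S(y(ct))$. The sets $S(y(ct))$, for $c\in\CC$, are the fibers of a closed subset of $\mathbb A^1\times\Gr$. The claim follows from the upper semicontinuity of fiber dimension for proper maps.

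\emph{Step 3: every component $Z$ of $S(y(0))$ has dimension at most $\nu$.}
Let $k$ be an algebraic closure of $\CC(Z)$, and represent the generic point of $Z$ by $\gamma\in G(k((t)))$. Multiplying on the left by a constant, we may assume that $\gamma\in G^0(k((t)))$. Let $\operatorname{Der}_\CC(k)$ act coefficientwise on $k((t))$. This space has dimension $\dim Z$ over $k$, and it embeds in the tangent space of $\mathbb G$ at our point. Therefore
\begin{equation}\label{eq:der}
\operatorname{Der}_\CC(k)\longrightarrow\fg_k((t))/\fg_k[[t]],\qquad\partial\longmapsto(\partial\gamma)\gamma^{-1},
\end{equation}
is injective.

Take the closure of the graph of the orbit map of $y(0)$, restricted to $G^0$, in $\mathbb P(\operatorname{End}(Y)\oplus\CC)\times Y$, and resolve it equivariantly. We obtain a smooth variety $\overline G\supseteq G^0$ with a left $G^0$-action, proper over $Y$, such that $B=\overline G\smallsetminus G^0$ is a simple normal crossing divisor. Since $\gamma\,y(0)\in Y_k[[t]]$, properness extends $\gamma$ to a morphism $\overline\gamma\colon\Spec k[[t]]\to\overline G$.

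Using right-invariant vector fields, regard $\Lambda=\overline\gamma^*T_{\overline G}(-\log B)$ as a lattice in $\fg_k((t))$. It contains $\fg_k[[t]]$, because the action preserves $B$. It also contains each $(\partial\gamma)\gamma^{-1}$, because $\partial x/x\in k[[t]]$ for every nonzero $x\in k[[t]]$. By \eqref{eq:der}, $\dim_k\Lambda/\fg_k[[t]]\ge\dim Z$.

Since $y(0)$ is logarithmic, $\chi\mu$ is a regular section of $\omega_{\overline G}(B)$. Its value on a basis of $\Lambda$ therefore has nonnegative order. That order is $\nu-\dim_k\Lambda/\fg_k[[t]]$, so $\dim Z\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:git}]
We use Proposition~\ref{prop:val} in both directions.

\emph{Necessity.} Suppose that a semistable point $y_0$ is not logarithmic. There is a prime divisor $E$ on a smooth model $G'$ of $G^0$ such that $gy_0$ is regular along $E$ and $\lord_E(\chi\mu)<0$. Choose a semi-invariant $h$ with $h(y_0)\ne0$, of positive weight divisible by $|G/G^0|$. Let $\Delta$ and $\sigma$ be given by Lemma~\ref{lem:h}(2).

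Fix $y_1\in Y^\circ$ and a linear complement $L$ to $\fg y_1$ in $Y$, with coordinates $u_1,\dots,u_d$. Let $N\ge1$ be at least the order of the pole of the matrix $g$ along $E$, and define $y\colon L\to Y$ by
\[
y(u)=y_0+(1-u_1^2)^N(y_1-y_0+u).
\]
Then $y(0)=y_1$, and the differential of $y$ at $0$ is the inclusion. Hence $\pi\circ y\colon L\to X$ and the map $G^0\times L\to Y$, $(g,u)\mapsto gy(u)$, are dominant and generically finite.

Let $F=\{u_1=1\}\subseteq L$. Take the valuation of the exceptional divisor of the blowup of $G'\times L$ along $E\times F$, and let $w$ be its restriction to $\CC(Y)$. By the choice of $N$, it is centered on $Y$. Its restriction $v$ to $\CC(X)$ is the restriction of $\ord_F$ along $\pi\circ y$. Since $h(y(u))=h(y_0)\neq0$ on $F$, we have $\lord_F(y^*\vartheta)=\lord_v(\sigma)=a_\Delta(v)$. By \eqref{eq:forms},
\[
a_Y(w)=\lord_E(\chi\mu)+\lord_F(y^*\vartheta)<a_\Delta(v).
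\]

\emph{Sufficiency.} Suppose that every semistable point is logarithmic. Fix $\Delta$, $w=\ord_E$, and $v=e\ord_{E'}$ as in Proposition~\ref{prop:val}. Here $E$ and $E'$ are prime divisors on resolutions $\widetilde Y\to Y$ and $\widetilde X\to X$. Choose $m$, $\sigma$, and $h$ as in Lemma~\ref{lem:h}(1), with $X_1$ containing the generic point of the center of $v$.

At a general point of $E$, the map $\widetilde Y\dashrightarrow\widetilde X$ is defined, and $E\to E'$ is smooth. So there are formal coordinates $t$, $u=(u_2,\dots,u_d)$, and $z=(z_1,\dots,z_p)$ at this point in which $E=\{t=0\}$ and the map is $(t,u,z)\mapsto(t^e,u)$. Let $\cO=\CC[[t,u,z]]$, let $\gamma\in Y(\cO)$ be the map to $Y$, and set $\gamma_0=\gamma|_{z=0}$. Since the point is general, $\gamma$ and $\gamma_0$ lie in $Y^\circ(\cO[1/t])$. They have the same image in $X$, so $\gamma=g_1\gamma_0$ for some $g_1\in G(\cO[1/t])$.

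Let $\varphi$ be the coefficient of $dz$ in $g_1^*(\chi\mu)$, and write $\gamma_0^*\vartheta=\rho\,dt\wedge du$. By \eqref{eq:forms} and Lemma~\ref{lem:h}, up to units of $\cO$ we have
\[
\varphi\rho=t^{a_Y(w)-1},\qquad\rho^m=h(\gamma_0)\,t^{m(a_\Delta(v)-1)}.
\]
In particular, $\varphi$, $\rho$, and $h(\gamma_0)$ are powers of $t$ times units. Their orders do not change when we set $u$ or $z$ equal to zero, and
\begin{equation}\label{eq:diff}
a_Y(w)-a_\Delta(v)=\ord_t\varphi+\tfrac1m\ord_th(\gamma_0).
\end{equation}

Set $u=0$, so that $\gamma_0$ is an arc with semistable generic point. After replacing $t$ by a power of $t$, which does not change the sign of the right side of \eqref{eq:diff}, we can write
\[
\gamma_0=g_0y,\qquad g_0\in G(\CC((t))),\quad y\in Y[[t]],\quad y(0)\text{ semistable}.
\]
This is semistable reduction. Indeed, the semistable locus $Y^{ss}$ has a good quotient that is projective over $X$ \cite{King}, so the image of $\gamma_0$ in this quotient extends over $t=0$. Good quotients send closed invariant sets to closed sets, so the closure of the orbit of $\gamma_0$ in $Y^{ss}\times\Spec\CC[[t]]$ meets the special fiber. Normalizing a curve in this closure that meets both the orbit and the special fiber gives $y$.

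The arc $\pi(y)=\pi(\gamma_0)$ lies in $X_1$, so $h(y)\in\CC[[t]]$. Hence $\frac1m\ord_th(\gamma_0)\ge\ord_t\chi(g_0)$. Now $g=g_1g_0$ satisfies $gy=\gamma\in Y[[z,t]]$. Since $g_0$ does not depend on $z$, the coefficient of $dz$ in $g^*(\chi\mu)$ is $\chi(g_0)\varphi$, up to a root of unity. Lemma~\ref{lem:key} gives $\ord_t\varphi+\ord_t\chi(g_0)\ge0$. Therefore \eqref{eq:diff} is nonnegative.
\end{proof}

\begin{corollary}\label{cor:torus}
Under Setup~\ref{setup:G}, if $G^0$ is a torus, then equality holds in \eqref{eq:TY} for all $I$ and $\lambda$. The converse holds if $\chi$ is trivial on $G^0$, or equivalently, if $A$ is $\QQ$-Gorenstein.
\end{corollary}

\begin{proof}
Let $G^0$ be a torus. Then $\mu$ is a product of logarithmic differentials, so $\lord_u(\mu)\ge0$ for all $u$. Let $y$ be semistable, with $h(y)\ne0$ and $h$ of weight $m>0$. If $u$ is nonnegative on $gy$, then it is nonnegative on $h(gy)=\chi(g)^mh(y)$, and so on $\chi$. Thus $y$ is logarithmic.

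If $\chi$ is trivial on $G^0$, then $h=1$ is a semi-invariant of positive weight, and the boundary given by Lemma~\ref{lem:h} is zero. Conversely, if zero is a boundary, the corresponding $h$ is a unit near the fixed point $0$, so $\chi$ has finite order. In this case $0$ is semistable, and it is logarithmic only if $\lord_u(\mu)\ge0$ for all $u$. If $G^0$ is not a torus, its big cell is $T\times\mathbb A^j$, with $T$ a maximal torus and $j>0$. There $\mu$ is the product of a form on $T$ and the standard form on $\mathbb A^j$. It has a double pole along the divisor where the first coordinate of $\mathbb A^j$ is infinite, so $0$ is not logarithmic.
\end{proof}

\subsection{Determinantal rings}

The three families in Corollary~\ref{corD} are the rings of invariants of
\begin{itemize}
\item $\GL_r$ acting on $\Mat_{a\times r}\times\Mat_{r\times b}$ by $g(P,Q)=(Pg^{-1},gQ)$,
\item $\mathrm O_r$ acting on $\Mat_{r\times a}$, and
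\item $\mathrm{Sp}_{2r}$ acting on $\Mat_{2r\times a}$.
\end{itemize}
In the stated ranges, these are differentially extensible summands by a theorem of Levasseur and Stafford \cite{LS}; see also \cite[Example~3.7]{AHJ}. Hence \eqref{eq:known} applies. They also satisfy Setup~\ref{setup:G}: at a point where the matrices have full rank the orbit map is a closed immersion, and the remaining points have codimension at least two.

\begin{corollary}\label{cor:det}
For these rings, $V^{>\lambda}A=\cJ_A(I^\lambda)$ holds for all $I$ and $\lambda$ exactly in the cases listed in Corollary~\ref{corD}.
\end{corollary}

\begin{proof}
For $\mathrm O_r$, for $\mathrm{Sp}_{2r}$, and for $\GL_r$ with $a=b$, the character $\chi$ is trivial on $G^0$. The group $G^0$ is a torus exactly for $\mathrm O_1$, $\mathrm O_2$, and $\GL_1$, so Corollary~\ref{cor:torus} gives the result.

It remains to treat $\GL_r$ with $b>a$. Here $\chi(g)=(\det g)^{b-a}$, where $g$ is now viewed as an $r\times r$ matrix. If $Q$ has rank $r$, then a power of a maximal minor of $Q$ shows that $(P,Q)$ is semistable. Otherwise, in a suitable basis $g_t=\operatorname{diag}(t^{-1},1,\dots,1)$ fixes $Q$. Then $g_t(P,Q)$ is regular at $t=0$ while $\chi(g_t)$ has a pole, so $(P,Q)$ is not semistable.

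If $Q$ has rank $r$, a valuation that is nonnegative on $(Pg^{-1},gQ)$ is centered on $\Mat_{r\times r}$. The converse holds when $P=0$. So every semistable point is logarithmic if and only if the form
\[
\chi\mu=(\det g)^{b-a-r}\textstyle\bigwedge_{i,j}dg_{ij}
\]
has nonnegative log order at all divisorial valuations centered on $\Mat_{r\times r}$. The generic determinant has log canonical threshold one, since its Bernstein--Sato polynomial is $(s+1)\cdots(s+r)$. The condition is therefore $b-a-r\ge-1$.
\end{proof}

The smallest generic case that fails can be checked by hand. For the same ring, the two sides of \eqref{eq:TY} were found to agree when $I$ is the ideal of $2\times2$ minors \cite[Example~5.17]{AHJ}.

\begin{example}\label{ex:33}
Let $a=b=3$ and $r=2$, so that $X\subseteq\CC^9$ is the cubic hypersurface of singular matrices. Let $\m$ be the homogeneous maximal ideal. The variety $X$ is Gorenstein with rational singularities, hence canonical. Its blowup at the origin is the total space of a line bundle over a canonical variety, and the zero section has log discrepancy $9-3=6$. Hence $\cJ_A(\m^\lambda)=A$ for $\lambda<6$.

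The zero set of $\m R$ is $\{PQ=0\}$. Its subset where $P$ has rank one has codimension $2+3=5$, so $1\notin\cJ_R((\m R)^5)$. By \eqref{eq:known},
\[
V^{>5}A\ne A=\cJ_A(\m^5).
\]
In particular, the log canonical threshold of $\m$ is not the smallest root of $b^A_{\m,1}(-s)$.
\end{example}

\end{document}
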